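\documentclass[a4paper,10pt]{amsart}
\usepackage[top=80pt,bottom=65pt,left=70pt,right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\pf}{pf}

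\begin{document}

\title{Gelfand--Cetlin fibers of $\mathrm{SO}(n)$-type via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cho and Kim that the Gelfand--Cetlin fibers in a co-adjoint $\SO(n)$-orbit are isotropic submanifolds, are iterated bundles of products of spheres, and have constant diffeomorphism type over each open face. All the spheres are read off from one partial fraction expansion. We also obtain a parity test for Lagrangian fibers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cO_\lambda$ be a co-adjoint orbit of $\mathrm{U}(n)$ or $\SO(n)$, viewed as a set of Hermitian or skew-symmetric matrices. The eigenvalues of the leading principal submatrices form a completely integrable system $\Phi_\lambda$ on $\cO_\lambda$, which Guillemin and Sternberg \cite{GS1,GS2} obtained by a method of Thimm \cite{Th}. It is called the \emph{Gelfand--Cetlin system} (\emph{GC system}), and its image is a convex polytope $\Delta_\lambda$. Over the interior of $\Delta_\lambda$ the fibers are Lagrangian tori. Over the boundary there are fibers which are not tori, and these are of interest in Floer theory and geometric quantization; see \cite{CKO,CL}.

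For unitary orbits, Cho--Kim--Oh \cite{CKO} and Bouloc--Miranda--Zung \cite{BMZ} showed that all fibers are smooth and isotropic. The purpose of this note is to give an elementary proof of the orthogonal counterpart, which is due to Cho and Kim \cite[Theorems A and 4.1]{CK}.

\begin{thmx}[Theorem~\ref{thm_main}]\label{thmA}
Every fiber of the GC system on a co-adjoint $\SO(n)$-orbit is a smooth isotropic submanifold. It is the top of a tower of smooth fiber bundles
\[
\Phi_\lambda^{-1}(\bu)=E_n\to E_{n-1}\to\cdots\to E_2=\{\mathrm{point}\},
\]
each having a point or a product of spheres as its fiber. Its diffeomorphism type depends only on the face of $\Delta_\lambda$ that contains $\bu$ in its relative interior.
\end{thmx}

The proof in \cite{CK} first deduces from multiplicity-freeness that each stage is pulled back from a homogeneous bundle. It then computes stabilizers, distinguishing sixteen patterns of coinciding eigenvalues. Finally it compares the fibers over a face by means of equivariant diffeomorphisms and isotopies. Lane's general smoothness theorem \cite{La} also rests on multiplicity-freeness. Carlson and Lane \cite{CL} start from the stages of \cite{CK}, with a minor correction, and go on to describe the fibers as balanced products and to give a model over each open face. A recent account of this approach in the unitary case is in \cite{ChK}.

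We keep the tower of \cite{CK} and solve its equations directly. A stage consists in adding a column $v$ to a skew-symmetric matrix $B$. The ratio of the two characteristic polynomials is a rational function, and its residues are the squared lengths of the components of $v$ in the eigenspaces of $B^2$. Prescribing the new spectrum therefore means prescribing these lengths, whatever the multiplicities are. This gives the spheres. Their radii are smooth along an open face, so a single induction builds the towers over the whole face, and Ehresmann's theorem compares them. The spheres are swept out by matrices commuting with $B$, and this gives isotropy. Neither multiplicity-freeness nor a classification of patterns or faces is needed.

The partial fraction expansion for a bordered matrix is classical. For skew-symmetric matrices with simple spectrum it is used in random matrix theory \cite{FN,DF}. The underlying determinant and Pfaffian formulas appear in normal form in \cite[Lemmas 6.2 and 6.3]{CK}, where they serve to decide which stabilizer occurs. Our description of the tangent spaces is an infinitesimal form of the balanced products of \cite{CL}, and the identity that gives isotropy is the one behind Thimm's method. What is new here is the observation that these ingredients, used in families, suffice for the whole theorem.

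The description also gives a test for Lagrangian fibers. A criterion in terms of equality patterns was given for unitary orbits in \cite{BMZ}.

\begin{thmx}[Proposition~\ref{prop_defect}]\label{thmB}
The fiber over $\bu$ is Lagrangian if and only if, for $3\le m\le n$, no non-zero number occurs a positive even number of times among the absolute values of the entries of the rows $u^{(m)}$ and $u^{(m-1)}$ taken together.
\end{thmx}

Sections~\ref{sec_GC} and \ref{sec_faces} fix notation and record the one fact about faces that we use. The main theorem is stated in Section~\ref{sec_top}. It is derived in Section~\ref{sec_bundle} from a lemma of linear algebra, which is proved in Section~\ref{sec_lemma}. Section~\ref{sec_lag} contains Theorem~\ref{thmB} and recovers the tiling criterion of \cite[Theorem B]{CK}.

\section{Gelfand--Cetlin systems}\label{sec_GC}

We identify the space $\so(m)$ of real skew-symmetric matrices with its dual by the invariant inner product $\langle X,Y\rangle=-\frac12\operatorname{tr}(XY)$. For $k\le m$ we embed $\so(k)\subset\so(m)$ and $\SO(k)\subset\SO(m)$ in the upper left corner. The orthogonal projection of $A\in\so(m)$ to $\so(k)$ is its leading principal submatrix $A_k$.

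Let $p=\lfloor m/2\rfloor$. Each $\SO(m)$-orbit in $\so(m)$ contains exactly one block diagonal matrix $I_a$ with blocks $\left(\begin{smallmatrix}0&a_i\\-a_i&0\end{smallmatrix}\right)$, followed by a zero if $m$ is odd, such that $a_1\ge\dots\ge a_{p-1}\ge|a_p|$, and $a_p\ge0$ if $m$ is odd. We denote this orbit by $\cO^{(m)}_a$. A matrix $A\in\so(m)$ belongs to it if and only if
\begin{equation}\label{eq_orbit}
\det(t-A)=t^{m-2p}\prod_{i=1}^p(t^2+a_i^2)\qquad\text{and, if $m$ is even,}\qquad \pf A=a_1\cdots a_p .
\end{equation}

Fix $n\ge3$ and an orbit $\cO_\lambda=\cO^{(n)}_\lambda$, with the Kirillov--Kostant--Souriau form
\[
\omega_A([X,A],[Y,A])=\langle A,[X,Y]\rangle .
\]
The GC system is the map
\[
\Phi_\lambda(A)=\bu=(u^{(2)},\dots,u^{(n-1)}),\qquad\text{where } A_m\in\cO^{(m)}_{u^{(m)}} .
\]
We call $u^{(m)}$ the $m$-th \emph{row} of $\bu$ and put $u^{(n)}=\lambda$. Constant components of $\Phi_\lambda$ are usually discarded. Keeping them changes neither the fibers nor the faces.

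When $m\in\{3,\dots,n\}$ is understood, we write
\[
a=u^{(m)},\qquad b=u^{(m-1)},\qquad p=\lfloor m/2\rfloor .
\]
The image $\Delta_\lambda$ of $\Phi_\lambda$ is the polytope defined by the interlacing inequalities (see \cite{Pa}): for every $m$,
\begin{equation}\label{eq_interlace}
x\ge|y|\quad\text{whenever $y$ is the term after $x$ in the sequence } a_1,b_1,a_2,b_2,\dots .
\end{equation}
This sequence has $m-1$ terms. It ends with $b_p$ if $m$ is odd and with $a_p$ if $m$ is even.

\section{The face structure of Gelfand--Cetlin polytopes}\label{sec_faces}

\begin{definition}
The $m$-th \emph{chain} of $\bu\in\Delta_\lambda$ is the sequence $|a_1|\ge|b_1|\ge|a_2|\ge\cdots$ of length $m-1$. A \emph{string} is a maximal run $\sigma$ of equal terms in it. We call their common value the \emph{value} of $\sigma$ and their number $|\sigma|$ its \emph{length}. A string is \emph{active} if it begins with a $b$-term, and either ends with a $b$-term or has value zero.
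\end{definition}

\begin{lemma}\label{lem_face}
Let $f^\circ$ be the relative interior of a face $f$ of $\Delta_\lambda$. The division of the $m$-th chain into strings, and the set of active strings, are the same for all $\bu\in f^\circ$. If $m$ is even, so is the set of vanishing $b$-terms.
\end{lemma}

\begin{proof}
An affine function that is non-negative on $\Delta_\lambda$ vanishes either everywhere or nowhere on $f^\circ$. Applied to $x-y$ and $x+y$ in \eqref{eq_interlace}, this shows that the strings do not change. Applied to $x$, it shows that each term other than the last vanishes everywhere or nowhere. This gives the remaining claims.
\end{proof}

\section{The topology of Gelfand--Cetlin fibers}\label{sec_top}

For $\bu\in\Delta_\lambda$ and $2\le m\le n$, let
\[
E_m(\bu)=\bigl\{A\in\so(m) : A_k\in\cO^{(k)}_{u^{(k)}}\text{ for } 2\le k\le m\bigr\}.
\]
Thus $E_2(\bu)$ is a point and $E_n(\bu)=\Phi_\lambda^{-1}(\bu)$. For a face $f$, let
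\[
S_m(f)=\prod_{\sigma}\Sph^{|\sigma|},
\]
where $\sigma$ runs over the active strings in the $m$-th chain of a point of $f^\circ$. An empty product is a point.

\begin{theorem}\label{thm_main}
Let $f$ be a face of $\Delta_\lambda$ and let $\bu\in f^\circ$.
\begin{enumerate}
\item Each $E_m(\bu)$ is a compact smooth submanifold of $\so(m)$. For $m\ge3$, the map $q_m\colon E_m(\bu)\to E_{m-1}(\bu)$, $A\mapsto A_{m-1}$, is a smooth fiber bundle with fiber $S_m(f)$.
\item All fibers of $\Phi_\lambda$ over $f^\circ$ are diffeomorphic.
\item The fiber $\Phi_\lambda^{-1}(\bu)$ is an isotropic submanifold of $\cO_\lambda$.
\end{enumerate}
\end{theorem}

The active strings correspond to the $M$- and $N$-blocks that carry spheres in \cite[Proposition 4.6]{CK}.

\begin{example}[cf.\ {\cite[Example 4.7]{CK}}]
Take $n=5$ and $\lambda=(3,0)$. The rows are $(x,0)$, $(y)$ and $(z)$ with $3\ge x\ge y\ge|z|$, and the chains for $m=5,4,3$ are
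\[
(3,x,0,0),\qquad(x,y,0),\qquad(y,|z|).
\]
At $x=y=z=0$ the only active string is $(0,0,0)$, so the fiber is $\Sph^3$. For $0<x<3$ and $y=z=0$, the active strings are $(x)$ for $m=5$ and $(0,0)$ for $m=4$. The fiber is then a circle bundle over $\Sph^2$.
\end{example}

\section{Iterated bundle structure of Gelfand--Cetlin fibers}\label{sec_bundle}

\subsection{Fibers at stages}

For $B\in\so(m-1)$, $v\in\R^{m-1}$ and $\beta\ge0$, put
\[
B[v]=\begin{pmatrix}B&v\\-v^T&0\end{pmatrix}\in\so(m),\qquad V_\beta=\ker(B^2+\beta^2)\subset\R^{m-1}.
\]
If $m=2p$, then $b$ has only $p-1$ entries, and in products over $1\le i\le p$ we set $b_p=0$.

\begin{lemma}\label{lem_key}
Let $a,b$ satisfy \eqref{eq_interlace} and let $B\in\cO^{(m-1)}_b$. For an active string $\sigma$ of value $\beta$, we have $\dim V_\beta=|\sigma|+1$ and
\begin{equation}\label{eq_rho}
\rho_\beta:=\prod_{i\le p,\ |a_i|\ne\beta}(a_i^2-\beta^2)\Big/\prod_{i\le p,\ |b_i|\ne\beta}(b_i^2-\beta^2)>0 .
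\end{equation}
The matrix $B[v]$ lies in $\cO^{(m)}_a$ if and only if
\begin{equation}\label{eq_solution}
v=c+\sum_\beta v_\beta\qquad\text{with}\quad v_\beta\in V_\beta,\quad |v_\beta|^2=\rho_\beta ,
\end{equation}
where $\beta$ runs over the values of the active strings. Here $c=0$ unless $\ker B$ is a line. In that case the linear form $\pf B[\,\cdot\,]$ is non-zero on $\ker B$, and $c\in\ker B$ is determined by $\pf B[c]=a_1\cdots a_p$.
\end{lemma}

Note that $\ker B$ is a line exactly when $m$ is even and $b_{p-1}>0$, and then no active string has value zero. The lemma is proved in Section~\ref{sec_lemma}.

\subsection{Bundle structures over a face}

\begin{proof}[Proof of Theorem~\ref{thm_main} (1) and (2)]
Let $\cE_m=\{(\bu,A):\bu\in f^\circ,\ A\in E_m(\bu)\}$. We show by induction that $\cE_m$ is a submanifold of $f^\circ\times\so(m)$ and that $\cE_m\to\cE_{m-1}$ is a smooth $S_m(f)$-bundle. To start, $\cE_2$ is the graph of a smooth map on $f^\circ$.

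Let $(\bu,B)$ vary in the manifold $\cE_{m-1}$. By Lemma~\ref{lem_face}, the active strings and the index sets in \eqref{eq_rho} do not change. For each active string, $\beta^2=b_i^2$ with $i$ fixed, so $\rho_\beta$ is a smooth positive function. The kernels $V_\beta$ have constant dimension, so they form mutually orthogonal smooth subbundles of $\cE_{m-1}\times\R^{m-1}$. Likewise $\ker B$ is a line either everywhere or nowhere, and $c$ is a smooth section.

By \eqref{eq_solution}, $\cE_m$ is the fiber product of the sphere bundles of radius $\sqrt{\rho_\beta}$ in the $V_\beta$, translated by $c$. It is therefore a submanifold of $\cE_{m-1}\times\R^{m-1}\subset f^\circ\times\so(m)$ and a smooth $S_m(f)$-bundle over $\cE_{m-1}$. This completes the induction.

Each projection $\cE_m\to f^\circ$ is a composite of smooth bundles with compact fibers, and hence a proper surjective submersion. Restricting to the fibers over $\bu$ gives (1). By Ehresmann's theorem \cite{Eh}, a proper surjective submersion is a smooth fiber bundle. Since $f^\circ$ is connected, (2) follows.
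\end{proof}

\begin{remark}
The last entry of an even row can change sign inside $f^\circ$, as happens already for $n=3$. The eigenvalue multiplicities of $B$ then jump. This is why we use the eigenspaces of $B^2$, and why $c$ is defined by a linear equation rather than by its length.
\end{remark}

\subsection{Isotropic property}

\begin{proof}[Proof of Theorem~\ref{thm_main} (3)]
By (1), $E_n(\bu)$ is a submanifold of $\cO_\lambda$. Fix $A\in E_n(\bu)$ and let $\fz_k=\{X\in\so(k):[X,A_k]=0\}$. We claim that
\begin{equation}\label{eq_tangent}
T_{A_m}E_m(\bu)=\sum_{2\le k<m}[\fz_k,A_m].
\end{equation}
For $X\in\fz_k$, conjugation by $\exp(tX)$ fixes $A_j$ for $j\le k$ and moves $A_j$ within its orbit for $j>k$. This gives the inclusion $\supset$.

For the reverse inclusion we use induction, the case $m=2$ being trivial. The terms with $k<m-1$ are mapped by $dq_m$ onto the tangent space of $E_{m-1}(\bu)$. An element $g\in\SO(m-1)$ commuting with $B=A_{m-1}$ sends $B[v]$ to $B[gv]$. Such elements include $\SO(V_0)$ and, for $\beta>0$, the unitary group of $V_\beta$ with complex structure $B/\beta$. Together these act transitively on the product of spheres \eqref{eq_solution}. Hence the term with $k=m-1$ contains $\ker dq_m$, and \eqref{eq_tangent} follows.

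Now let $X\in\fz_k$ and $Y\in\fz_l$ with $l\le k$. Since $[X,Y]\in\so(k)$,
\[
\omega_A([X,A],[Y,A])=\langle A_k,[X,Y]\rangle=\langle[A_k,X],Y\rangle=0 .
\]
By \eqref{eq_tangent}, $\omega$ vanishes on $T_AE_n(\bu)$.
\end{proof}

\section{Fibers of iterated bundles at stages}\label{sec_lemma}

\begin{proof}[Proof of Lemma~\ref{lem_key}]
An active string with $k$ $b$-terms has length $2k-1$, and $\dim V_\beta=2k$. The only exception is when $m$ is even and $\beta=0$, and then both numbers are larger by one. So $\dim V_\beta=|\sigma|+1$.

If $m$ is even, append $b_p=0$ to the chain. In both parities it now reads $|a_1|\ge|b_1|\ge\dots\ge|a_p|\ge|b_p|$. The space $\R^{m-1}$ is the orthogonal sum of the $V_\beta$, where $\beta$ runs over the distinct values among $|b_1|,\dots,|b_p|$. All sums below are over these values, and $v_\beta$ is the component of $v$ in $V_\beta$.

\smallskip
\textbf{Step 1. Residues.} In a maximal run of equal terms, the $b$-terms outnumber the $a$-terms only if the run begins and ends with a $b$-term, and then by exactly one. These runs are the active strings (prolonged by $b_p$ if $m$ is even and the value is zero), and possibly the appended term alone. Hence the following function has only simple poles, one for each such run:
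\begin{equation}\label{eq_R}
R(s):=\prod_{i=1}^p\frac{s+a_i^2}{s+b_i^2}=1+\sum_\beta\frac{\rho_\beta}{s+\beta^2}.
\end{equation}
Here the residue $\rho_\beta$ is zero for all other runs, and for an active string it is the quotient in \eqref{eq_rho}. A run ending with a $b$-term is followed by equally many $a$-terms and $b$-terms. So the numerator and the denominator in \eqref{eq_rho} have equally many negative factors, and the quotient is positive.

\smallskip
\textbf{Step 2. The characteristic polynomial.} Let $t\ne0$ be real. On $V_\beta$ we have $(t-B)^{-1}=(t+B)/(t^2+\beta^2)$, and $v_\beta^TBv_\beta=0$. The Schur complement formula therefore gives
\begin{equation}\label{eq_schur}
\frac{\det(t-B[v])}{t\,\det(t-B)}=1+\frac{v^T(t-B)^{-1}v}{t}=1+\sum_\beta\frac{|v_\beta|^2}{t^2+\beta^2}.
\end{equation}
The first condition of \eqref{eq_orbit} for $B[v]$ says that the left side equals $R(t^2)$. Comparing \eqref{eq_R} with \eqref{eq_schur}, we see that it is equivalent to
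\begin{equation}\label{eq_lengths}
|v_\beta|^2=\rho_\beta\quad\text{for all }\beta .
\end{equation}
For odd $m$ this proves the lemma.

\smallskip
\textbf{Step 3. The Pfaffian.} Let $m=2p$. After conjugating by $\SO(m-1)$ we may assume that $B=I_b$. Then
\[
\pf B[v]=b_1\cdots b_{p-1}\,(v\cdot e),
\]
where $e$ is the last standard basis vector of $\R^{m-1}$. If $b_{p-1}=0$, then $a_p=0$, so the Pfaffian condition in \eqref{eq_orbit} holds for every $v$, and \eqref{eq_lengths} is \eqref{eq_solution}. If $b_{p-1}>0$, then $V_0=\ker B=\R e$, and the Pfaffian condition reads
\[
v_0=c=\frac{a_1\cdots a_p}{b_1\cdots b_{p-1}}\,e .
\]
Since $|c|^2=\lim_{s\to0}sR(s)=\rho_0$, this implies the equation for $\beta=0$ in \eqref{eq_lengths}. Together with the equations for $\beta>0$, it gives \eqref{eq_solution}.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\section{Classification of Lagrangian faces}\label{sec_lag}

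By Theorem~\ref{thm_main}, the dimension of a fiber is the total length of all active strings, and the fiber is Lagrangian exactly when this equals $\frac12\dim\cO_\lambda$.

\begin{proposition}\label{prop_defect}
Let $N_m$ be the total length of the strings in the $m$-th chain of $\bu$ that have even length and non-zero value. Then
\[
\dim\Phi_\lambda^{-1}(\bu)=\frac12\dim\cO_\lambda-\frac12\sum_{m=3}^nN_m .
\]
In particular, the fiber is Lagrangian if and only if every string of non-zero value has odd length.
\end{proposition}

\begin{proof}
The centralizer of $I_a$ in $\so(m)$ has dimension $z(a)=\sum_{\beta>0}k_\beta^2+\binom d2$, where $k_\beta$ counts the $i$ with $|a_i|=\beta$ and $d=\dim\ker I_a$. Define $z(b)$ in the same way, and compute $z(b)-z(a)$ string by string.

An active string of length $\ell$ contributes $\ell$. Indeed, the contribution is $k^2-(k-1)^2$ with $\ell=2k-1$ if the value is non-zero, and $\binom{\ell+1}2-\binom\ell2$ if it is zero. A string counted in $N_m$ contributes nothing. Any other string contributes minus its length, by the first computation with $a$ and $b$ exchanged. If no string has value zero, both kernels have dimension at most one and contribute nothing.

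With $D_m=\dim S_m(f)$, we get $z(b)-z(a)=D_m-(m-1-D_m-N_m)$. Therefore
\[
\dim\cO^{(m)}_a-\dim\cO^{(m-1)}_b=m-1+z(b)-z(a)=2D_m+N_m .
\]
Summing over $m$ proves the formula, since the orbits of $\SO(2)$ are points.
\end{proof}

We finish with the tiling form of the criterion. For $1\le i\le j$ and $i+j\le n$, write $w_{i,j}=|u^{(i+j)}_i|$ in the box $(i,j)$. The entries weakly increase upward and weakly decrease to the right. The \emph{ladder diagram} consists of the boxes whose coordinate is not constant on $\Delta_\lambda$. By complete integrability, there are $\frac12\dim\cO_\lambda$ of them. Consider two kinds of sets of boxes in the region $i+j<n$.
\begin{itemize}
\item An \emph{$L$-block} is a hook $\{(i,j+h),(i+h,j):0\le h<k\}$ of equal positive entries, neither arm of which can be prolonged by an equal entry.
\item An \emph{$I$-block} is a column $\{(i,i),\dots,(i,j)\}$ of zeros with $w_{i,j+1}>0$.
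\end{itemize}
These are the blocks of a maximal filling in \cite[Section 7]{CK}. There they are described through a graph recording where the entries jump, and here through the entries themselves.

\begin{corollary}[{\cite[Theorem B and Corollary 7.6]{CK}}]
The blocks are pairwise disjoint, lie in the ladder diagram, and have total area $\dim\Phi_\lambda^{-1}(\bu)$. Thus the fiber is Lagrangian if and only if they fill the ladder diagram.
\end{corollary}

\begin{proof}
The $m$-th chain zigzags along the antidiagonals $i+j=m$ and $i+j=m-1$. By monotonicity, the two ends of an $L$-block are the ends of an active string of non-zero value and length $2k-1$, and each such string arises from exactly one $L$-block. Similarly, the top box of an $I$-block begins an active string of zeros of length $j-i+1$, and conversely. So the areas add up to the dimension of the fiber.

For a box of an $L$-block, compare the number of equal entries above it with the number of equal entries to its right. The two numbers agree at the corner. Because the entries are constant between the hook and its string, the first number is smaller on the rest of the vertical arm and larger on the rest of the horizontal arm. Hence any box of an $L$-block determines the corner, and so the block. Distinct $I$-blocks lie in distinct columns and contain only zeros. This proves disjointness.

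Put $\lambda_r=0$ for $r>n/2$. Both fillings $(i,j)\mapsto|\lambda_i|$ and $(i,j)\mapsto|\lambda_{n-j}|$ come from points of $\Delta_\lambda$. On an $I$-block or a vertical arm we have $w_{i,j}<|\lambda_i|$, and on a horizontal arm we have $w_{i,j}>|\lambda_{n-j}|$. So no box of a block has a constant coordinate.
\end{proof}

\end{document}
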